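\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[left=2cm,top=2.5cm,right=2.5cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\begin{document}

\begin{center}
{\large\bf Barrow entropic dark energy with generalized HDE cut-offs:\\ exact solutions and a sharp bound on the remaining expansion time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Garg, Bhardwaj and Pradhan (2023) placed the Barrow entropy on a horizon of Granda--Oliveros radius and studied the resulting dark energy with an assumed power-law scale factor. We solve their Friedmann equation exactly. We also prove a general result, valid for every convex horizon entropy and a wide class of concave cut-offs: after a matter or radiation era, either the jerk parameter stays at $j\ge1$, or the expansion ends in a finite time. If $j_0<1$ and $q_0>-1$ today, the remaining time is at most an explicit function of $H_0$, $q_0$ and $j_0$, whatever the entropy, the cut-off parameters and the cosmological constant. For the observed range of $q_0$ and $j_0$ the bound is optimal, and every shorter time occurs in a Barrow model. The central values of the DESI DR2 fits give bounds between $23$ and $38$ Gyr. For dust, we show that Barrow dark energy with this cut-off can pass from the phantom to the quintessence region, which is impossible on the apparent horizon, and that it leaves a phantom phase exactly when the universe recollapses. We also determine when the holographic and quintessence descriptions exist, and we show that accelerating power laws are not solutions.
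\end{abstract}

\section{Introduction}

Type Ia supernovae show that the cosmic expansion is accelerating \cite{SN}. The DESI data, combined with the CMB and supernovae, favour a dark energy (DE) which was phantom in the past and has $\omega>-1$ today \cite{DESI}. They also favour a present jerk parameter $j_0$ below the $\Lambda$CDM value $1$ (see Section 7 and \cite{cosmography}).

One approach to DE derives the Friedmann equation from the first law of thermodynamics on a horizon \cite{Jacobson,CaiKim}. Saridakis \cite{Saridakis} applied it to the Barrow entropy \cite{Barrow} on the apparent horizon. Nojiri et al.\ \cite{NOP} rewrote this model, with constant or running exponent, as a generalized holographic dark energy (HDE) \cite{NO}. Garg et al.\ \cite{GBP} extended that construction to a horizon whose radius is the Granda--Oliveros (GO) cut-off $(\alpha H^2+\beta\dot H)^{-1/2}$ \cite{GO}. They did not solve their Friedmann equation, but evaluated the equation of state (EoS) and the scalar fields on the ansatz $a=kt^m$.

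Later studies treat particular entropies or cut-offs. The apparent-horizon models were fitted to DESI DR2 in \cite{LPS,Tyagi}. Models in which the GO cut-off or its extensions enter an HDE density, rather than the first law, were fitted in \cite{Luciano,Chen}. Yerokhin \cite{Yerokhin} found a unique phantom crossing for event-horizon HDE, in the direction opposite to that favoured by DESI. Ren et al.\ \cite{Ren} solved entropic-force models that are linear in $H^2$ and $\dot H$, and gave their crossing conditions. The inequality $j\ge1$ is known for barotropic DE with non-negative squared sound speed \cite{Scherrer,LS}. Finite lifetimes of the universe have been estimated for particular scalar potentials \cite{Kallosh,Luu}.

Here we treat a whole class of entropies and cut-offs at once, with no ansatz for the scale factor. The class contains the constant-exponent models of \cite{Saridakis,NOP} and, for $\alpha>0$, of \cite{GBP}, together with their running versions whenever the entropy is convex. The main result, Theorems \ref{min}, \ref{bound} and \ref{sharp}, is that $j_0<1$ forces the expansion to end, with an optimal upper bound on the remaining time. To our knowledge no such bound was known in entropic cosmology.

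The paper is arranged as follows. Section 2 gives the field equation and the hypotheses. Section 3 proves the bound. Section 4 solves the Barrow model and shows that the bound is sharp. Section 5 treats the equivalence with generalized HDE and the phantom divide. Sections 6 and 7 concern the power law and the observations. Section 8 discusses the scalar fields, and Section 9 concludes.

\section{Thermodynamics of a generalized horizon}

We use the flat FLRW metric $ds^2=-dt^2+a^2(t)\,d\mathbf x^2$, with $a=1$ today. An \emph{expanding phase} is a maximal time interval on which the solution exists and $H>0$. On it we put
\begin{equation}
N=\ln a,\qquad y=H^2,\qquad x=\frac{8\pi G}{3}\rho,\qquad \lambda=\frac\Lambda3 ,
\end{equation}
where $\rho$ is the matter density. A prime denotes $d/dN$, so $y'=2\dot H$ and $y''=2\ddot H/H$. The horizon radius is a local generalized cut-off,
\begin{equation}\label{cut}
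r_H^{-2}=u=\Phi(y,y',y'')>0 .
\end{equation}
The GO choice is $\Phi=\alpha y+\beta y'/2$, and the apparent horizon is $\Phi=y$.

As in \cite{NOP,GBP}, we take $T=1/(2\pi r_H)$, $dQ=-\frac{4\pi}{3}r_H^3\,d\rho$ and an entropy $S(A)$ with $A=4\pi/u$. The first law $T\,dS=dQ$ becomes $4G\,S_A\,du=dx$. Integration gives
\begin{equation}\label{fried}
F(u)=x+\lambda,\qquad F_u=4G\,S_A,\qquad F_{uu}=-\frac{16\pi G}{u^2}\,S_{AA}.
\end{equation}
For the Barrow entropy $S=\frac{A_0}{4G}(A/A_0)^{1+\Delta}$, with $A_0=4\pi/H_1^2$ and $0\le\Delta<1$,
\begin{equation}\label{barrow}
F(u)=c\,u^{1/n},\qquad n=\frac1{1-\Delta},\qquad c=\frac{1+\Delta}{1-\Delta}H_1^{2\Delta}.
\end{equation}
With the GO cut-off this is Eq.~(13) of \cite{GBP}.\footnote{Its time derivative has $8\pi G$ where Eq.~(12) of \cite{GBP} has $4\pi G$. We use only the integrated equation.}

We make three hypotheses. Here $\Phi_0,\Phi_1,\Phi_2$ are the partial derivatives of $\Phi$ with respect to $y,y',y''$.
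\begin{itemize}
\item[(H1)] The entropy is $C^2$, increasing and convex: $S_A>0$ and $S_{AA}\ge0$.
\item[(H2)] The function $\Phi$ is $C^2$ and concave, with $\Phi_0>0$ and $\Phi_2\le0$.
\item[(H3)] Matter is conserved, and its pressure is $C^1$ with $p'\le0$.
\end{itemize}
Solutions $y$ are taken to be $C^3$, or $C^4$ if $\Phi$ depends on $y''$. The signs of $\Lambda$ and $\Phi_1$ are free.

Hypothesis (H1) holds for the Bekenstein--Hawking, Barrow and Kaniadakis entropies, and for the Tsallis entropy with exponent at least one. For a running exponent $\Delta(A)$, it says that $\sigma=d\ln S/d\ln A$ is positive and $\sigma(\sigma-1)+d\sigma/d\ln A\ge0$.

Hypothesis (H2) holds for the GO cut-off with any $\beta$ and with $\alpha>0$, which is the condition for de Sitter space to have a real horizon radius. It continues to hold if one adds a term $\zeta\ddot H/H$ or $\zeta H^{-2}$, of the kind used in \cite{Chen}, with $\zeta\le0$. It also holds for $u=(\alpha H^4+\beta H^2\dot H)^{1/2}$ with $\alpha>0$, since this is the geometric mean of two positive linear functions of $(y,y')$.

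Hypothesis (H3) holds for any mixture of dust and radiation.

\section{Convex entropy with generalized HDE cut-off}

Let $q=-1-\dot H/H^2$ and $j=1+3\dot H/H^2+\ddot H/H^3$ be the deceleration and jerk parameters. Define
\begin{equation}\label{J}
\cL=\frac{d^2}{dN^2}+3\frac d{dN},\qquad J=\cL y=2H^2(j-1)=\big[H^2(1-2q)\big]' .
\end{equation}
Conservation of matter reads $x'+3x=-8\pi Gp$, so $\cL x=-8\pi Gp'\ge0$. Applying $\cL$ to (\ref{fried}) and using (H1), we get
\begin{equation}\label{Lu}
\cL u=\frac{\cL x-F_{uu}\,u'^2}{F_u}\ge0 .
\end{equation}
Applying $\cL$ to (\ref{cut}), we get
\[
\cL u=\Phi_0J+\Phi_1J'+\Phi_2J''+\sum_{i,l=0}^2\Phi_{il}\,y^{(i+1)}y^{(l+1)} .
\]
The last sum is non-positive by concavity. Therefore
\begin{equation}\label{key}
\Phi_0J+\Phi_1J'+\Phi_2J''\ge0 .
\end{equation}
Differentiating a concave equation twice to obtain such an inequality is a standard device for nonlinear elliptic equations \cite[Ch.~17]{GT}.

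\begin{theorem}\label{min}
Assume (H1)--(H3). Suppose that in an expanding phase $j\ge1$ at $N_1$ and $j<1$ at some $N_0>N_1$. Then $H^2(j-1)$ decreases strictly from $N_0$ to the end of that phase.
\end{theorem}

\begin{proof}
At a negative local minimum of $J$ we would have $\Phi_0J<0$, $J'=0$ and $\Phi_2J''\le0$. This contradicts (\ref{key}). Now take any $N_2>N_0$ in the phase. The minimum of $J$ on $[N_1,N_2]$ is negative, so it is attained neither at $N_1$ nor in the interior. Hence $J(N)>J(N_2)$ for all $N\in[N_1,N_2)$.
\end{proof}

The assumption at $N_1$ is mild. If the universe once had $q\ge1/2$ and later has $q\le1/2$, the last form of (\ref{J}) and the mean value theorem give an intermediate instant with $j\ge1$. Thus a matter or radiation era followed by acceleration is enough.

We now take $N_0=0$ to be the present time. For $j_0<1$ and $q_0>-1$, set
\begin{equation}\label{const}
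b=\tfrac23(1-j_0),\qquad W_0=2(1+q_0),\qquad \mu=\tfrac13(W_0-b),\qquad \nu=\min(b,W_0),
\end{equation}
and introduce the comparison function
\begin{equation}\label{E}
\cE(N)=1-bN-\mu\,(1-e^{-3N}).
\end{equation}
It satisfies $\cL\cE=-3b$, $\cE(0)=1$ and $\cE'(0)=-W_0$. For $N\ge0$,
\begin{equation}\label{slope}
-\cE'=b\,(1-e^{-3N})+W_0\,e^{-3N}\ge\nu>0 .
\end{equation}
So $\cE$ has exactly one positive zero $N_*$, and $N_*\le1/\nu$.

\begin{theorem}\label{bound}
Assume (H1)--(H3), that $j\ge1$ at an earlier instant of the present expanding phase, and that $j_0<1$. Then the phase ends at a finite time $t_e$ and a finite scale factor $a_e$. If $q_0>-1$, then $H^2\le H_0^2\,\cE(N)$ for the rest of the phase, $a_e\le e^{N_*}$, and
\begin{equation}\label{main}
H_0(t_e-t_0)\le\tau_*:=\int_0^{N_*}\frac{dN}{\sqrt{\cE(N)}}\le2\sqrt{\frac{N_*}{\nu}}\le\max\Big\{\frac1{1+q_0},\ \frac3{1-j_0}\Big\}.
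\end{equation}
\end{theorem}

\begin{proof}
Use units with $H_0=1$. Theorem \ref{min} gives $J\le-3b$ for $N\ge0$.

Suppose first that $q_0>-1$. The difference $\delta=y-\cE$ has $\delta(0)=\delta'(0)=0$ and $(e^{3N}\delta')'=e^{3N}(J+3b)\le0$. Hence $y'\le\cE'\le-\nu$ and $y\le\cE$. Since $y>0$, we obtain $a_e\le e^{N_*}$.

To bound the time, we compare the two histories at equal values of $H$. Regard $W=-y'>0$ as a function of $s=1-y\in[0,1)$. In the same way, regard $\bar W=-\cE'$ as a function of $s=1-\cE$. From $ds/dN=W$ and $W'=-J-3W$ we find
\[
\frac{dW}{ds}\ge\frac{3b}{W}-3,\qquad \frac{d\bar W}{ds}=\frac{3b}{\bar W}-3,\qquad W(0)=\bar W(0).
\]
Thus $\frac{d}{ds}(W-\bar W)\ge-\frac{3b}{W\bar W}(W-\bar W)$, and an integrating factor gives $W\ge\bar W$. Since $dt=ds/(W\sqrt{1-s})$,
\[
t_e-t_0\le\int_0^1\frac{ds}{\bar W\sqrt{1-s}}=\tau_* .
\]
By (\ref{slope}), $\cE(N)\ge\nu(N_*-N)$ on $[0,N_*]$. This and $N_*\le1/\nu$ give the other two inequalities in (\ref{main}).

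Suppose now that $q_0\le-1$. If $y'<0$ at some later instant, we apply the first case there. Otherwise $H\ge1$ for the rest of the phase, and $0\le e^{3N}y'\le y'(0)-b(e^{3N}-1)$ bounds $N$. The duration is again finite.
\end{proof}

For a general entropy and cut-off, the phase may end because $H$ reaches zero or because the solution ceases to exist. In the Barrow model with GO cut-off and $\Lambda>0$, the end is a regular turnaround, as we show next.

\section{Barrow entropy with Granda--Oliveros cut-off}

In this section $0<\Delta<1$, $\alpha>0$, $\beta\ne0$ and $\lambda>0$. The matter is $x=x_ma^{-3}+x_ra^{-4}$, with $x_m>0$ and $x_r\ge0$. Inverting (\ref{barrow}) turns the Friedmann equation into a linear equation,
\begin{equation}\label{lin}
y'+\gamma y=\frac\gamma\alpha\,U(N),\qquad U=\Big(\frac{x+\lambda}{c}\Big)^n,\qquad\gamma=\frac{2\alpha}\beta .
\end{equation}
The function $U$ decreases to $U_\infty=(\lambda/c)^n$. As $a\to0$ it grows like $a^{-\kappa}$, where $\kappa=4n$ if $x_r>0$ and $\kappa=3n$ otherwise. In both cases $\kappa>3$. The general solution is
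\begin{equation}\label{gen}
y=e^{-\gamma N}\Big[y(0)+\frac\gamma\alpha\int_0^Ne^{\gamma \tilde N}U(\tilde N)\,d\tilde N\Big].
\end{equation}
If $\gamma<0$ or $\gamma>\kappa$, it can be written as
\begin{equation}\label{sol}
y=y_R+C\,a^{-\gamma},\qquad y_R(N)=\frac1\alpha\int_0^\infty e^{-\xi}\,U\Big(N-\frac\xi\gamma\Big)d\xi ,
\end{equation}
as an integration by parts shows. For dust and $\gamma=-g<0$, Euler's integral gives the closed form
\begin{equation}
H^2=\frac{U_\infty}{\alpha}\;{}_2F_1\Big(-n,\frac g3;1+\frac g3;-\frac{x_m}{\lambda a^3}\Big)+C\,a^{g}.
\end{equation}

\begin{theorem}\label{class}
The expanding solutions are exactly the following.
\begin{center}
\begin{tabular}{llll}
\hline
Case & Beginning & End & Jerk\\
\hline
$\beta<0$, $C>0$ & big bang & big rip & $j>1$\\
$\beta<0$, $C=0$ & big bang & de Sitter & $j>1$\\
$\beta<0$, $C<0$ & big bang & turnaround & $j\ge1$, then $j<1$\\
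$\beta>0$, $\gamma>\kappa$, $C\ge0$ & big bang & de Sitter & $j>1$\\
$\beta>0$, otherwise & bounce & de Sitter & \\
\hline
\end{tabular}
\end{center}
Every big-bang solution has $j>1$ for small $a$. After a turnaround the universe retraces its history to a big crunch.
\end{theorem}

\begin{proof}
At a zero of $y$, Eq.~(\ref{lin}) shows that $y'$ has the sign of $\beta$. So $y$ has at most one zero, and it is simple and reached in finite time. It is a turnaround if $\beta<0$ and a bounce if $\beta>0$. The system $\dot N=H$, $\beta\dot H=U(N)-\alpha H^2$ is smooth and invariant under time reversal, so the solution continues symmetrically through that point.

Since $U'$ and $U''$ are $O(U)$, we may differentiate (\ref{sol}) under the integral sign. Now $\cL U=U_{xx}x'^2+U_x\cL x>0$, so $\cL y_R>0$. Dominated convergence gives $y_R\to U_\infty/\alpha$ as $a\to\infty$. It also shows that $a^\kappa y_R$ and $a^\kappa\cL y_R$ have positive limits as $a\to0$. Moreover,
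\begin{equation}\label{Jsol}
J=\cL y_R+\gamma(\gamma-3)\,C\,a^{-\gamma},\qquad\gamma(\gamma-3)>0 .
\end{equation}
Hence $j>1$ whenever $C\ge0$.

For $\beta<0$ the term $Ca^{-\gamma}$ is negligible as $a\to0$, which gives a big bang with $j>1$. If $C\neq0$, this term dominates as $a\to\infty$. It produces a big rip for $C>0$ and a zero of $y$ for $C<0$. At this zero $y'+3y<0$, and (\ref{lin}) gives $J'+\gamma J=(\gamma/\alpha)\cL U<0$. Thus $e^{\gamma N}J$ is strictly decreasing, and $J$ changes sign at most once, from positive to negative. The entry in the third row is meant in this sense: a stage with $j<1$, if it begins before the turnaround, lasts until the turnaround.

For $\beta>0$, Eq.~(\ref{gen}) gives $y\to U_\infty/\alpha$. If $\gamma\le\kappa$, the integral in (\ref{gen}) tends to $-\infty$ as $N\to-\infty$, so $y$ has a zero. If $\gamma>\kappa$, Eq.~(\ref{sol}) has a zero exactly when $C<0$. For $C\ge0$ we have $y\ge y_R$, which gives a big bang.
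\end{proof}

In particular, a big-bang solution with $j_0<1$ must have $\beta<0$ and $C<0$. These solutions fill the whole range allowed by Theorem \ref{bound}.

\begin{theorem}\label{sharp}
Let $-1<q_0\le1/2$ and $-2-3q_0\le j_0<1$. Fix $H_0>0$, $x_m>0$ and $\Delta_{\max}\in(0,1)$. For every $\tau\in(0,\tau_*)$ there is a big-bang dust solution with these present values and with $0<\Delta<\Delta_{\max}$ which turns around at $t_0+\tau/H_0$. The supremum of $a_e$ over such solutions is $e^{N_*}$.
\end{theorem}

\begin{proof}
Put $H_0=1$. The assumptions say that $0<W_0\le3$, $b>0$ and $\mu\ge0$. For $g>0$ and $n>1$, consider
\begin{equation}\label{family}
y'=gy-(g+W_0)\big(1-\theta+\theta e^{-3N}\big)^n,\qquad y(0)=1,\qquad\theta=\frac{gW_0+9\mu}{3n(g+W_0)} .
\end{equation}
Since $0\le9\mu<3W_0$, we have $0<\theta<1$. Equation (\ref{family}) is (\ref{lin}) for any $\beta<0$, with
\[
\alpha=\frac{g|\beta|}2,\qquad\lambda=\frac{1-\theta}{\theta}\,x_m,\qquad\Big(\frac{x_m}{\theta c}\Big)^n=\frac{|\beta|}2(g+W_0).
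\]
The last relation fixes $H_1$. From (\ref{family}), $y'(0)=-W_0$ and $y''(0)=9\mu$, so $J(0)=-3b$. The solution therefore has the prescribed $q_0$ and $j_0$. By Theorem \ref{class} it turns around.

The zero of $H(t)$ is transversal. Hence $t_e$ and $a_e$ depend continuously on $(g,n)$, also at the boundary points $n=1$, $g\ge0$. On this boundary (\ref{family}) gives $J'=gJ$, so $J=-3be^{gN}$.

At $g=0$ we get $y=\cE$, so that $t_e-t_0=\tau_*$ and $a_e=e^{N_*}$. As $g\to\infty$ we get $y(N)\to-\infty$ for each $N>0$, so $\ln a_e\to0$. Since $y'\le-\nu$, it follows that $t_e-t_0\le2\sqrt{\ln a_e/\nu}\to0$.

The set $g>0$, $1<n<1/(1-\Delta_{\max})$ is connected. On it $t_e-t_0$ comes arbitrarily close to $0$ and to $\tau_*$, so it takes every value in between.
\end{proof}

None of the convexity and sign conditions on the entropy and the cut-off can simply be dropped. Each history below violates one of them, has $j>1$ at one time and $j<1$ later, and expands forever.
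\begin{itemize}
\item Take $y=[(x+\lambda)/c]^n$ with $3/4<n<1$, $\lambda>0$ and a small $x_r>0$. This arises on the apparent horizon from a concave entropy ($\Delta<0$). It also arises from the area law with the convex cut-off $u=cy^{1/n}$.
\item Take the area law, $\lambda=0$, and the GO cut-off with $\alpha,\beta<0$ and $0<\gamma<3$. Then $y=\frac{x_ma^{-3}}{\alpha-3\beta/2}+\frac{x_ra^{-4}}{\alpha-2\beta}+Ca^{-\gamma}$, with $x_r>0$ and $C>0$. Solutions of this form occur in \cite{Ren}.
\item Take the area law, dust, and $u=\alpha H^2+\zeta\ddot H/H$ with $\alpha,\zeta>0$. Then $y=\frac\lambda\alpha+\frac{x}{\alpha+9\zeta/2}+\epsilon\cos\big(\sqrt{2\alpha/\zeta}\,N\big)$, with $0<\epsilon<\lambda/\alpha$.
\end{itemize}

\section{Equivalence with generalized HDE and the phantom divide}

The entropic energy density of \cite{NOP,GBP} and the total DE density are
\begin{equation}
\rho_B=\frac3{8\pi G}(y-x-\lambda),\qquad\rho_D=\frac3{8\pi G}(y-x).
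\end{equation}
Their pressures are defined by conservation, and $\omega_D=p_D/\rho_D$. The equivalence with generalized HDE introduces a length $L_B$ through $\rho_B\propto L_B^{-2}$, with a positive coefficient. The two EoS parameters then agree automatically. However, a real and finite $L_B$ exists only where $\rho_B>0$. The exact solution decides when this holds.

\begin{proposition}
Consider a big-bang solution of Theorem \ref{class}.
\begin{itemize}
\item[(a)] For $\beta>0$, the equivalence holds at all times if and only if $\lambda^{n-1}\ge\alpha c^n$.
\item[(b)] For $\beta<0$, the number $C_*=\sup_a a^\gamma(x+\lambda-y_R)$ lies in $[0,\infty)$. The equivalence holds at all times if $C>C_*$, and fails at some time if $C<C_*$.
\end{itemize}
In particular, it fails at some time on every such solution with $j_0<1$.
\end{proposition}

\begin{proof}
(a) Since $U$ decreases and $C\ge0$, Eq.~(\ref{sol}) gives $y\ge(x+\lambda)^n/(\alpha c^n)$. This exceeds $x+\lambda$ if $\lambda^{n-1}\ge\alpha c^n$. Otherwise $y-x-\lambda\to\lambda^n/(\alpha c^n)-\lambda<0$.

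(b) The function $a^\gamma(x+\lambda-y_R)$ is negative for small $a$ and tends to $0$ as $a\to\infty$. So $0\le C_*<\infty$. The condition $\rho_B>0$ says that $C$ exceeds this function, which settles $C\ge0$. For $C<0$ we have $\rho_B<0$ at the turnaround.
\end{proof}

We turn to the EoS, with dust as the matter. Put $v=y'/x'=-y'/(3x)$. Then
\begin{equation}\label{v}
\rho_B+p_B=\rho_D+p_D=(v-1)\rho,\qquad v'=-\frac J{3x}.
\end{equation}
Where $\rho_D>0$, the DE is phantom for $v<1$ and quintessence-like for $v>1$.

\begin{proposition}\label{cross}
Assume (H1) and (H2), dust, and $j\ge1$ at $N_1$.
\begin{itemize}
\item[(a)] During the rest of the expanding phase, $\rho_D+p_D$ changes sign at most twice. A change from negative to positive forces the phase to end in a finite time.
\item[(b)] Suppose that a big-bang solution of Theorem \ref{class} has $\rho_D>0$ and $\omega_D<-1$ at some time. It later passes to $\omega_D>-1$ if and only if it recollapses.
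\item[(c)] Such a passage occurs in some solution for every $\Delta\in(0,1)$. It never occurs on the apparent horizon.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Theorem \ref{min} and (\ref{v}), $v$ is first non-increasing and then, possibly, strictly increasing. An increase of $v$ requires $J<0$, and Theorem \ref{bound} applies.

(b) The passage requires $J<0$ somewhere, which selects the third row of Theorem \ref{class}. Conversely, $\rho_D=-\rho<0$ at a turnaround. So $\rho_D$ must decrease while it is still positive, and there $\omega_D>-1$.

(c) Use (\ref{family}) with $q_0<1/2$ and $x_m=W_0/3$. Then $v(0)=1$, $v'(0)>0$ and $\rho_D(0)>0$. On the apparent horizon, (\ref{key}) reads $J\ge0$, so $v$ never increases.
\end{proof}

If radiation of density $\rho_r$ is included, then $J=\frac{8\pi G}3\{4\rho_r+3\rho_D[3\omega_D(1+\omega_D)-\omega_D']\}$. By Theorem \ref{bound}, a solution that expands forever satisfies
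\begin{equation}\label{ww}
\omega_D'\le3\omega_D(1+\omega_D)+\frac{4\rho_r}{3\rho_D}
\end{equation}
after $N_1$, wherever $\rho_D>0$. For $\rho_r=0$ this is the barotropic bound of Scherrer \cite{Scherrer}, obtained here with no assumption on a sound speed.

\section{Power law cosmology}

Let $a=kt^m$ on some time interval. For the GO cut-off with any $\alpha$ and $\beta$, the function $u$ is then a positive multiple of $e^{-2N/m}$. Hence
\begin{equation}
\cL u=\frac2m\Big(\frac2m-3\Big)u .
\end{equation}
Inequality (\ref{Lu}), which uses only (H1) and (H3), forces $m\le2/3$. So no convex entropy, with constant or running exponent, admits an accelerating power law with ordinary matter.

For dust and a constant exponent, Eq.~(\ref{barrow}) requires $\lambda=0$ and $m=\frac23(1-\Delta)$. The value $m=1.0213$ fitted in \cite{GBP} would need $\Delta\simeq-0.53$, outside the Barrow range. The ansatz must therefore be replaced by the solutions of Section 4.

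\section{Observational constraints}

For the parametrization $\omega_D=w_0+w_a(1-a)$, with radiation neglected,
\begin{equation}
q_0=\tfrac12+\tfrac32w_0(1-\Omega_m),\qquad j_0=1+\tfrac32(1-\Omega_m)\big[3w_0(1+w_0)+w_a\big].
\end{equation}
The table inserts the central values of the DESI DR2 + CMB + supernova fits \cite{DESI}. Here $H_0$ is in km\,s$^{-1}$\,Mpc$^{-1}$. The last column is the middle bound $2H_0^{-1}\sqrt{N_*/\nu}$ of (\ref{main}), and the last two columns are rounded up. All three rows satisfy the assumptions of Theorem \ref{sharp}.

\begin{center}\small
\begin{tabular}{lcccccccc}
\hline
Supernovae & $H_0$ & $\Omega_m$ & $w_0$ & $w_a$ & $q_0$ & $j_0$ & $a_e\le$ & $t_e-t_0\le$\\
\hline
Pantheon+ & 67.51 & 0.3114 & $-0.838$ & $-0.62$ & $-0.37$ & $-0.06$ & 3.19 & 37.1 Gyr\\
DESY5 & 66.74 & 0.3191 & $-0.752$ & $-0.86$ & $-0.27$ & $-0.45$ & 2.41 & 27.9 Gyr\\
Union3 & 65.91 & 0.3275 & $-0.667$ & $-1.09$ & $-0.17$ & $-0.77$ & 2.08 & 23.3 Gyr\\
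\hline
\end{tabular}
\end{center}

These numbers are substitutions into (\ref{main}). They are not confidence limits, and they inherit the assumed form of $\omega_D$.

There is also a test that needs no measurement of $j_0$. With $Z=(1+z)^3$ we have $J=9Z^2\,d^2y/dZ^2$. Take three redshifts $z_i\ge0$ later than $N_1$, and form the ratio of second divided differences
\begin{equation}
\bar J=3\,\frac{y[Z_1,Z_2,Z_3]}{N[Z_1,Z_2,Z_3]},\qquad N=-\tfrac13\ln Z .
\end{equation}
A second divided difference is the integral of the second derivative against a non-negative kernel $K$. Since $\cL N=3$, the number $\bar J$ is the mean of $J$ with weight $K/Z^2$.

If $\bar J<0$, then $J\le\bar J$ at some past instant, and by Theorem \ref{min} at all later ones. The proof of Theorem \ref{bound} then applies with $b=-\bar J/(3H_0^2)$. Thus eternal expansion requires $H^2$ to be a convex function of $(1+z)^3$. Radial BAO data can test this without a calibration of the sound horizon.

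\section{Quintessence and dilaton fields}

We again take dust as the matter. A canonical field reproduces the DE if
\begin{equation}
\dot\phi^2=\rho_D+p_D=(v-1)\rho,\qquad V=\tfrac12(\rho_D-p_D).
\end{equation}
It is therefore real exactly where $v\ge1$.

On the big-bang solutions with $C\ge0$, the function $v=dy/dx$ decreases strictly from $+\infty$. If the solution ends in de Sitter space, differentiating (\ref{sol}) gives the limit
\begin{equation}
v_\infty=\frac{n\lambda^{n-1}}{\alpha c^n}\int_0^\infty e^{-\xi+3\xi/\gamma}\,d\xi=\frac{n\lambda^{n-1}}{(\alpha-\frac32\beta)\,c^n}.
\end{equation}
So quintessence describes the whole history if and only if $v_\infty\ge1$. Otherwise $v$ crosses $1$ exactly once. The big-rip solutions also cross exactly once, since for them $v\to-\infty$.

If instead $v\ge1$ and $j<1$ today, then $v$ increases from now on. The canonical field remains real up to the turnaround, where $V=\rho_D-\dot\phi^2/2<0$. Its potential must therefore become negative.

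For the dilaton \cite{PT}, $p_D=-X+fX^2$ and $\rho_D=-X+3fX^2$, with $X=\dot\phi^2/2$ and $f=f(\phi)$. Hence $X=(\rho_D-3p_D)/2$ and $fX^2=(\rho_D-p_D)/2$. The squared sound speed \cite{GM} is
\begin{equation}
c_s^2=\frac{\partial_Xp_D}{\partial_X\rho_D}=\frac{1+\omega_D}{5-3\omega_D}.
\end{equation}
It is negative for $\omega_D<-1$, in agreement with Vikman \cite{Vikman}. The dilaton thus gives no stable description of the phantom intervals either.

\section{Concluding remarks}

We have studied entropic dark energy with generalized HDE cut-offs without assuming a scale factor. The results are as follows.
\begin{itemize}
\item Under (H1)--(H3), the quantity $H^2(j-1)$ keeps decreasing once it has turned negative. The expansion then ends within the time (\ref{main}), which depends only on $H_0$, $q_0$ and $j_0$.
\item For $-1<q_0\le1/2$ and $-2-3q_0\le j_0<1$ the bound $\tau_*$ is optimal, even among Barrow models with arbitrarily small $\Delta$.
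\item The constant-exponent model of \cite{GBP} with $\alpha>0$ and $\Lambda>0$ is solved and classified. For dust, a big-bang solution leaves a phantom phase of positive DE density exactly when it recollapses.
\item The equivalence with generalized HDE and the quintessence description hold for the whole history only under explicit conditions on the parameters. Accelerating power laws are not solutions.
\end{itemize}
These statements concern flat backgrounds and local cut-offs. We have not fitted the solutions to data, and perturbations would require equations beyond the first law used here.

\begin{thebibliography}{99}\small
\bibitem{SN} A. G. Riess et al., Astron. J. 116, 1009 (1998); S. Perlmutter et al., Astrophys. J. 517, 565 (1999).
\bibitem{DESI} DESI Collaboration, \emph{DESI DR2 results II}, arXiv:2503.14738.
\bibitem{cosmography} \emph{Cosmography with DESI DR2 and SN data}, arXiv:2506.22373.
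\bibitem{Jacobson} T. Jacobson, Phys. Rev. Lett. 75, 1260 (1995).
\bibitem{CaiKim} R.-G. Cai and S. P. Kim, JHEP 02, 050 (2005).
\bibitem{Saridakis} E. N. Saridakis, JCAP 07, 031 (2020), arXiv:2006.01105.
\bibitem{Barrow} J. D. Barrow, Phys. Lett. B 808, 135643 (2020).
\bibitem{NOP} S. Nojiri, S. D. Odintsov and T. Paul, Phys. Lett. B 825, 136844 (2022), arXiv:2112.10159.
\bibitem{NO} S. Nojiri and S. D. Odintsov, Gen. Rel. Grav. 38, 1285 (2006).
\bibitem{GBP} P. Garg, V. K. Bhardwaj and A. Pradhan, \emph{Barrow entropic quintessence and dilation dark energy models with generalized HDE cut-off}, arXiv:2303.10376.
\bibitem{GO} L. N. Granda and A. Oliveros, Phys. Lett. B 669, 275 (2008).
\bibitem{LPS} G. G. Luciano, A. Paliathanasis and E. N. Saridakis, \emph{Barrow and Tsallis entropies after the DESI DR2 BAO data}, arXiv:2504.12205.
\bibitem{Tyagi} U. K. Tyagi, S. Haridasu and S. Basak, \emph{Constraints on generalized gravity-thermodynamic cosmology from DESI DR2}, arXiv:2504.11308.
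\bibitem{Luciano} G. G. Luciano, A. Paliathanasis, G. Leon, A. Sheykhi and M. Motaghi, arXiv:2601.02567.
\bibitem{Chen} K. Chen, S. D'Onofrio, S. D. Odintsov and T. Paul, arXiv:2610.11616.
\bibitem{Yerokhin} D. A. Yerokhin, arXiv:2607.26089.
\bibitem{Ren} Y. Ren et al., \emph{Theoretical consistency and observational constraints on entropic cosmology}, arXiv:2610.40205.
\bibitem{Scherrer} R. J. Scherrer, Phys. Rev. D 73, 043502 (2006), astro-ph/0509890.
\bibitem{LS} E. V. Linder and R. J. Scherrer, Phys. Rev. D 80, 023008 (2009), arXiv:0811.2797.
\bibitem{Kallosh} R. Kallosh, J. Kratochvil, A. Linde, E. V. Linder and M. Shmakova, JCAP 10, 015 (2003).
\bibitem{Luu} H. N. Luu, Y.-C. Qiu and S.-H. H. Tye, \emph{The lifespan of our universe}, arXiv:2506.24011.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer (1983).
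\bibitem{PT} F. Piazza and S. Tsujikawa, JCAP 07, 004 (2004).
\bibitem{GM} J. Garriga and V. F. Mukhanov, Phys. Lett. B 458, 219 (1999).
\bibitem{Vikman} A. Vikman, Phys. Rev. D 71, 023515 (2005).
\end{thebibliography}

\end{document}
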